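\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Had}{\mathsf H}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exmp}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Time-correlated noise in the plane]{Quantum computation in the plane\\ under noise with arbitrary time correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
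We study quantum circuits under spatially local noise: at each time step any $m$ given qubits are all faulty with probability at most $\eps^m$, and nothing is assumed about the joint law of different steps. Bomb\'in proved that a three-dimensional quantum memory has a threshold against this noise, and asked what happens in two dimensions. We show that two dimensions suffice. If $\eps$ is below an absolute constant, nearest-neighbour circuits on $\Z^2$ can store quantum information and perform universal computation with polylogarithmic overhead in space and time. As in Bomb\'in's model, the classical controller is noiseless. On $\Z$, by contrast, $N$ qubits can be forced to lose their quantum information within $O(\log N)$ steps. The main tool is a renormalization of the set of faults which uses only the laws of single time steps.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

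The threshold theorem asserts that an arbitrarily long quantum computation can be carried out with faulty components, provided that the faults are rare and weakly dependent (see \cite{AB,AGP,KLZ}). This remains true when gates may only couple nearby qubits in a plane or on a line \cite{AB,Got}. Weak dependence usually means that any $m$ given locations of the circuit are all faulty with probability at most $\eps^m$. There are variants for non-Markovian baths and long-range couplings, in which amplitudes replace probabilities \cite{AKP,TB}. In all these models the bound decays exponentially in $m$ even if the $m$ locations are one qubit at $m$ different times. This excludes a qubit which is permanently broken, or a defect which wanders through the device forever.

Bomb\'in \cite{B16} proposed to drop the hypothesis on time altogether. Let $F\subseteq\Z^2\times\Z$ be the random set of pairs $(x,s)$ such that the qubit at $x$ is faulty at step $s$, and write $F_s:=\{x\colon (x,s)\in F\}$. We say that $F$ is \textit{$\eps$-local} (in space) if
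\begin{equation}\label{eq:local}
\pr(A\subseteq F_s)\le \eps^{|A|}\qquad\text{for every step $s$ and every finite set of sites $A$.}
\end{equation}
The definition is the same in any dimension. The sets $F_s$ may be coupled in any way, and neither $F$ nor its law is known to the designer of the circuit.

It is proved in \cite{B16} that memories based on single-shot error correction, in particular three-dimensional gauge colour codes, have a threshold against all such noises. An extension to computation in three dimensions is outlined there, and it is argued that two-dimensional topological codes do not withstand this noise. In \cite{Btalk} Bomb\'in pointed out that dimension one is impossible and asked about dimension two.

As far as we know, this question has remained open. In the plane, Strikis, Benjamin and Brown \cite{SBB} obtained a threshold with static fabrication defects by adapting the surface code to their positions. Simulations show that some temporal correlations severely damage the surface code \cite{Kam}. In another direction, Breuckmann, Golowich and Vazirani \cite{BGV} tolerate an almost linear number of worst-case faults at each step, and Gay and Jeronimo \cite{GJ} a linear number. Guarantees of this kind need long-range gates, since in the plane so many well placed faults cut the array into small pieces, which can then be erased in turn.

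We answer Bomb\'in's question in the affirmative: nearest-neighbour circuits on $\Z^2$ have a threshold against all $\eps$-local noises, both for storage and for universal computation, with polylogarithmic overhead. As in \cite{B16,BGV,GJ}, classical computation is noiseless and instantaneous.

We concatenate a fixed family of gadgets, each of which lasts $T$ steps and is overloaded only by $t$ or more faults. The usual analysis needs just $t\ge2$, because faults at different times have to be paid for separately. Under \eqref{eq:local} this is no longer so, and if $t\le T$ one broken qubit overloads the gadgets at every level. We construct planar gadgets with $t\ge 10\,T^{3/2}$. There is room for them because a square of side $\ell$ can be crossed in $O(\ell)$ steps, while it can hold a code of distance almost $\ell^2$. An overload at level $k$ then requires so many overloads at level $\lfloor k/5\rfloor$ that many of them can be traced to one and the same physical step, where \eqref{eq:local} applies.

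This counting argument and its planar realization are the new points. The other ingredients are known. Hierarchies of sparse faults go back to G\'acs \cite{Gacs} and to Aharonov and Ben-Or \cite{AB}. The reduction from one level to the next follows Aliferis, Gottesman and Preskill \cite{AGP}. Correction from a single noisy syndrome was introduced in \cite{B15}, and its relation to soundness is exploited in \cite{Cam,BGV}. Our code is the quantum locally testable code of Dinur, Lin and Vidick \cite{DLV}, which Nguyen and Pattison \cite{NP} used for fault tolerance under the usual noise model. Magic states are encoded as in \cite{Lod} and distilled as in \cite{BK}.

The paper is organized as follows. In Section~\ref{sec:prelim} we define noisy circuits and construct the gadgets. Proposition~\ref{pro:reduction} shows that one level of encoding acts on the set of faults as an explicit geometric map. In Section~\ref{sec:renorm} we iterate this map: Theorem~\ref{th:renorm} is the main probabilistic estimate, and Proposition~\ref{pro:pool} is its counterpart for magic states. The threshold theorems on $\Z^2$ are Theorem~\ref{th:css} and Corollary~\ref{cor:memory} for storage, and Theorem~\ref{th:universal} for computation. Section~\ref{sec:line} gives a quantitative form of the obstruction on $\Z$. The proofs and two auxiliary lemmas are collected in Section~\ref{sec:proofs}.

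We attach faults to sites, whereas in \cite{B16} they are attached to locations. This makes no difference to the existence of a threshold. Our locations have at most two sites, so if the faulty locations satisfy the analogue of \eqref{eq:local} with parameter $p$, their sites form a $\sqrt p$-local set.

\section{Preliminaries and construction of the circuits}\label{sec:prelim}

In Section~\ref{subsec:circuits} we fix the model. Section~\ref{subsec:code} describes the code and Section~\ref{subsec:gadgets} the gadgets. In Section~\ref{subsec:reduction} we compare a noisy encoded circuit with the circuit that it encodes.

\subsection{Circuits and noisy runs}\label{subsec:circuits}

We write $X,Z$ for the Pauli matrices, $\Had$ for the Hadamard gate, $R(\alpha):=\mathrm{diag}(1,e^{i\alpha})$ and $\ket{\mu_\alpha}:=R(\alpha)\ket+$.

A \textit{circuit} of width $W$ and depth $D$ has one qubit on each of the $W$ sites of a box in $\Z^2$. At each step $s=0,\dots,D-1$ the box is partitioned into \textit{locations}, which are single sites or pairs of nearest neighbours. A pair undergoes a CNOT or a SWAP gate. A single site undergoes a Pauli gate (possibly the identity) or a \textit{reset}. A reset measures the qubit in the $X$ or the $Z$ basis, reports the outcome, and prepares one of the states $\ket0$, $\ket+$, $\ket{\mu_{\pi/2}}$, $\ket{\mu_{\pi/4}}$. In the last two cases it is called \textit{magic}. A circuit with no magic resets is a \textit{CSS circuit}. The \textit{operator} of a location is its gate, or $\ket\varphi\bra\beta$ for a reset which finds the basis vector $\ket\beta$ and prepares $\ket\varphi$.

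The locations and their operations are chosen by a noiseless classical controller, as a function of the earlier outcomes and possibly of coins tossed at the beginning. The places and times of the magic resets are fixed in advance, and we identify each of them with a point of $\Z^2\times\Z$. A circuit either receives an input, which may be entangled with a reference system, or \textit{starts from scratch}. The latter means that step $0$ consists of resets whose measurements are omitted.

\begin{defn}\label{def:run}
Let $F\subseteq\Z^2\times\Z$. A location at step $s$ is \textit{faulty} if one of its sites belongs to $F_s$. In a \textit{run with faults in $F$}, at each step the other locations first act as prescribed. Then the qubits of the faulty locations, together with an environment, undergo an arbitrary quantum instrument, which also supplies the outcomes of the faulty resets. The environment persists from step to step. The instrument may depend on $F$, on the coins and on the \textit{record}, that is, all outcomes of resets and instruments obtained so far.
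\end{defn}

When $F$ is random, it is sampled before the run and independently of the coins. It is not revealed to the controller.

\subsection{The code}\label{subsec:code}

Vectors and matrices in the following statement are binary, and $|\cdot|$ is the Hamming weight. It is the result of \cite[Theorems 1.1 and 1.2]{DLV}, which rely on \cite{KP}.

\begin{teo}[Dinur, Lin and Vidick]\label{th:DLV}
There are constants $w,C_0\ge1$ such that for infinitely many $n$ there exist matrices $H_X,H_Z$ with $n$ columns and $H_XH_Z^{\top}=0$ which have the following properties, where $\kappa:=C_0\log^3n$ and $d:=n/\kappa$.
\begin{enumerate}
\item Every row has between $1$ and $w$ ones, and every column has at most $w$.
\item $\rank H_X+\rank H_Z<n$.
\item Every vector of $\ker H_Z$ of weight less than $d$ lies in the row space of $H_X$, and likewise with $X$ and $Z$ exchanged.
\item If $H\in\{H_X,H_Z\}$ and $\sigma\in\im H$, then $\sigma=Ha$ for some $a$ with $|a|\le\kappa|\sigma|$.
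\end{enumerate}
\end{teo}

Consider $n$ \textit{data} qubits. The \textit{$Z$-checks} are the operators $Z^h$, with $h$ a row of $H_Z$, and the \textit{$X$-checks} are the operators $X^h$, with $h$ a row of $H_X$. Let $\Pi_{\sigma,\sigma'}$ be the projection onto their joint eigenspace with \textit{$Z$-syndrome} $\sigma$ and \textit{$X$-syndrome} $\sigma'$. It vanishes unless $\sigma\in\im H_Z$ and $\sigma'\in\im H_X$. The \textit{code space} is the range of $\Pi_{0,0}$, and $X^aZ^b$ shifts the syndromes by $(H_Za,H_Xb)$. We fix vectors $a(\sigma)$ and $b(\sigma')$ of least weight such that $H_Za(\sigma)=\sigma$ and $H_Xb(\sigma')=\sigma'$.

There are $u\in\ker H_Z$ and $v\in\ker H_X$ whose supports share exactly one index $i_0$. Indeed, let $I$ index a maximal independent set of columns of $H_X$. Since $\dim\ker H_Z>|I|$, some nonzero $u\in\ker H_Z$ vanishes on $I$. Pick $i_0\in\supp u$. Column $i_0$ of $H_X$ is a sum of columns in $I$, which gives $v$ with $i_0\in\supp v\subseteq I\cup\{i_0\}$. Define
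\[
\widetilde Z:=\sum_{\sigma,\sigma'}(-1)^{v\cdot a(\sigma)}Z^v\,\Pi_{\sigma,\sigma'},\qquad
\widetilde X:=\sum_{\sigma,\sigma'}(-1)^{u\cdot b(\sigma')}X^u\,\Pi_{\sigma,\sigma'}.
\]
These are anticommuting Hermitian involutions which commute with the checks. The operator $\widetilde Z$ is diagonal in the product $Z$ basis, and $\widetilde X$ is diagonal in the product $X$ basis.

A \textit{block} is a square of side $\ell:=\lceil\sqrt{(2w+1)n}\,\rceil$. In fixed positions it holds the data qubits, one \textit{ancilla} for each check, and some spare qubits. Its Hilbert space factors as $L\otimes J$, where $L$ is a qubit with Pauli operators $\widetilde X,\widetilde Z$. We call $L$ the \textit{logical qubit} of the block. It is defined for every state of the block, however far from the code space.

\subsection{The gadgets}\label{subsec:gadgets}

A \textit{correction round} on a block has four stages.
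\begin{enumerate}[(a)]
\item Reset the ancillas of the $Z$-checks to $\ket0$ and those of the $X$-checks to $\ket+$.
\item Apply a CNOT from each data qubit to the ancilla of each $Z$-check containing it. Then apply a CNOT from the ancilla of each $X$-check to each of its data qubits. By K\H{o}nig's edge-colouring theorem, $2w$ layers of disjoint gates suffice.
\item Measure the two kinds of ancillas, by resets, in the $Z$ and the $X$ basis respectively. Call the results $\hat\sigma$ and $\hat\sigma'$.
\item Let $\sigma_*\in\im H_Z$ be nearest to $\hat\sigma$ and $\sigma'_*\in\im H_X$ nearest to $\hat\sigma'$. Apply $X^cZ^{c'}$ to the data, where $c:=a(\sigma_*)$ and $c':=b(\sigma_*')$.
\end{enumerate}

The \textit{gadget} of a location acts on one block or on two adjacent blocks. It consists of a first layer, followed by a correction round on each block. The first layer depends on the location.
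\begin{itemize}
\item For CNOT and SWAP, the same gate is applied to all pairs of corresponding data qubits. For the Pauli gate $X^iZ^j$ we apply $(X^u)^i(Z^v)^j$.
\item For a reset in the $Z$ (resp.\ $X$) basis, all data qubits are reset in that basis, and all other qubits are reset to $\ket0$. The product vector which is found on the data is an eigenvector of $\widetilde Z$ (resp.\ $\widetilde X$), and the gadget reports its eigenvalue. To prepare $\ket0$ or $\ket+$, all data qubits are prepared in that state.
\item A magic reset measures in the same way. It prepares the magic state on $i_0$, the state $\ket+$ on the rest of $\supp u$, and $\ket0$ elsewhere. Moreover, the Pauli operator in stage (d) is multiplied by the operator $(X^u)^i(Z^v)^j$ which makes it commute with both $X^u$ and $Z^v$.
\end{itemize}

So far the gates are not between neighbours. However, any permutation of the qubits of an $\ell\times\ell$ or $\ell\times2\ell$ rectangle can be performed in $O(\ell)$ steps of nearest-neighbour SWAP gates \cite{ACG}. To execute a layer of two-qubit gates, we bring the partners to consecutive sites of a Hamiltonian path, apply the gates, and bring the qubits back. After padding with identities at the end, all gadgets last exactly $T:=C_1\ell$ steps, where the integer $C_1$ depends only on $w$. Put
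\[
t:=\lceil10\,T^{3/2}\rceil,\qquad g:=4^{w+1}t,\qquad r:=2\kappa g .
\]
Then $r=O(n^{3/4}\log^3n)=o(d)$. \textit{We fix $n$ once and for all}, so large that
\begin{equation}\label{eq:constants}
12r<d,\qquad \kappa\ge1,\qquad \ell\ge3,\qquad 144^5\le T\le\ell^2 .
\end{equation}
From now on $\ell$, $T$ and $t$ are absolute constants, and we set $\eps_0:=\ell^{-20}$.

A block is \textit{clean} if its state is supported on the sum of the ranges of those $\Pi_{\sigma,\sigma'}$ with $|a(\sigma)|\le r$ and $|b(\sigma')|\le r$. This subspace has the form $L\otimes J_0$ with $J_0\subseteq J$.

\begin{lem}\label{lem:gadget}
Insert at most $4t$ one-qubit Pauli operators anywhere in a gadget, and fix the outcomes of all its resets. Let $K$ be the resulting linear operator.
\begin{enumerate}
\item On the range of $K$, the blocks of the gadget are clean.
\item Suppose that the location is not a magic reset, or that nothing was inserted. Then on clean inputs $K=U\otimes K'$. Here $U$ is the operator of the location, with the outcome reported by the gadget, acting on the logical qubits, and $K'$ acts on the factors $J$.
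\end{enumerate}
\end{lem}

\subsection{The encoded circuit}\label{subsec:reduction}

Given a circuit $C$, we obtain a circuit $\Enc(C)$ by replacing each site by a block and each location by its gadget. The controller of $C$ is fed the outcomes reported by the gadgets. If $C$ is CSS, or starts from scratch, then the same holds for $\Enc(C)$. The point $(x,\tau)$ of $C$ corresponds to the \textit{cell}
\[
\big(\ell x+[0,\ell)^2\big)\times\big(T\tau+[0,T)\big)
\]
of $\Enc(C)$. For $F\subseteq\Z^2\times\Z$, let $\Gamma(F)$ be the set of points whose cell contains at least $t$ points of $F$. Define
\[
\Phi(F):=\big\{(x,\tau)\colon (x',\tau')\in\Gamma(F)\text{ for some }\|x'-x\|_1\le1,\ \tau'\in\{\tau-1,\tau\}\big\}.
\]
Each point of $\Gamma(F)$ accounts for ten points of $\Phi(F)$.

\begin{pro}\label{pro:reduction}
Let $\Sigma$ be a set of magic resets of $\Enc(C)$. Consider a run of $\Enc(C)$ with faults in $F\cup\Sigma$, which starts from scratch or with all blocks clean. Then the logical qubits and the outcomes reported by the gadgets perform a run of $C$ with faults in $\Phi(F)\cup\Sigma'$, where $\Sigma'$ is the set of magic resets of $C$ whose cell meets $F\cup\Sigma$. The new environment consists of the old one and the factors $J$.
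\end{pro}

\section{Renormalization of the set of faults}\label{sec:renorm}

Put $F^0:=\Gamma^0:=F$, and for $k\ge1$
\[
\Gamma^k:=\Gamma(F^{k-1}),\qquad F^k:=\Phi(F^{k-1}).
\]
These sets depend on $F$ alone. A point of $F^k$ depends on about $T^k$ time steps, whose joint law is arbitrary. Nevertheless its probability decays doubly exponentially, as it does for independent faults.

\begin{teo}\label{th:renorm}
If $F$ is $\eps$-local and $\eps\le\eps_0$, then for all $k\ge0$ and all $(x,\tau)$
\[
\pr\big((x,\tau)\in F^k\big)\le20\,T^k\eps^{2^k}.
\]
\end{teo}

\begin{rem}\label{rem:tT}
No such bound holds for gadgets with $t\le T$. Take $F=\{y\}\times\Z$, with $y$ uniform in $[0,\ell^k)^2$. This set is $\eps$-local as soon as $\ell^{-2k}\le\eps$. If $t\le T$, a vertical line in $F^{j-1}$ produces a vertical line in $F^j$, and so $(0,0)\in F^k$ with probability one.
\end{rem}

The gadget of a magic reset is not protected against even one fault, so these resets need a separate estimate. Fix $k\ge1$. A magic reset $(x,\tau)$ of $C$ gives rise to exactly one magic reset of $\Enc^{k-j}(C)$ for each $j=0,\dots,k$. It lies at a point $(x_j,\tau T^{k-j})$, where $x_k=x$ and $x_j$ belongs to the block of $x_{j+1}$. We say that $(x,\tau)$ is \textit{spoiled} if, for some $j<k$, the cell of $(x_{j+1},\tau T^{k-j-1})$ meets $F^j$.

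\begin{pro}\label{pro:pool}
Let $F$ be $\eps$-local with $\eps\le\eps_0$. Consider $M\ge420\,(4T)^k$ magic resets of $C$ at the same step, whose sites are congruent modulo $3\Z^2$. The probability that more than $M/210$ of them are spoiled is at most $4\,T^k2^{-2^k}$.
\end{pro}

\section{Storage and computation on $\Z^2$}\label{sec:plane}

When a circuit has quantum input and output, we follow \cite{B16} and assess it with ideal encoding and decoding. Fix a unit vector $\xi\in J$ such that $L\otimes\xi$ has zero syndromes. To \textit{encode} a qubit at level $k$ means to apply $\psi\mapsto\psi\otimes\xi$ to it, then to each qubit of the resulting block, and so on, $k$ times in all. To \textit{decode} means to trace out the factors $J$, $k$ times in succession.

\begin{teo}\label{th:css}
Let $C$ be a CSS circuit of width $W$ and depth $D$, so that $\Enc^k(C)$ has width $\ell^{2k}W$ and depth $T^kD$. Let $F$ be $\eps$-local with $\eps\le\eps_0$. There is an event, depending only on $F$ and of probability at least
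\[
1-20\,WD\,T^k\eps^{2^k},
\]
on which the following holds. Every run of $\Enc^k(C)$ with faults in $F$, started from an encoded input and followed by decoding, produces exactly the same joint state of outcomes, output and reference system as the noiseless circuit $C$.
\end{teo}

\begin{cor}\label{cor:memory}
Let $\gamma:=1/(2\log_2\ell)$. For every $k$ and $D$, a square of $N=\ell^{2k}$ qubits stores one qubit for $T^kD$ steps with failure probability at most $20\,D\,2^{-N^\gamma}$, under every $\eps_0$-local noise.
\end{cor}

The next theorem involves no ideal quantum operations at all. A \textit{universal circuit} is a CSS circuit which starts from scratch and may also use the gates $\Had$, $R(\pi/2)$ and $R(\pi/4)$. Its \textit{result} is the list of its outcomes.

\begin{teo}\label{th:universal}
There is an absolute constant $\nu$ with the following property. For every universal circuit $C$ of width $W$ and depth $D$, and every $\delta\in(0,1/2)$, there is a circuit $C^*$ on $\Z^2$, starting from scratch, of width $O(W\log^\nu(WD/\delta))$ and depth $O(D\log^\nu(WD/\delta))$. Under every $\eps_0$-local noise, and in every run, the controller of $C^*$ produces a result whose law is within total variation distance $\delta$ of the law of the result of $C$.
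\end{teo}

A circuit on $W$ qubits with no geometric constraints can first be placed on a square by the routing of \cite{ACG}, which multiplies its depth by $O(\sqrt W)$. Hence Theorem~\ref{th:universal} covers all quantum computations. By restriction to a plane, the results of this section hold in every dimension larger than two as well.

\begin{exmp}\label{exmp:noises}
Take any process on $\{0,1\}^{\Z^2}$ which is stationary for the product measure of density $\eps\le\eps_0$, and let $F_s$ be the set of occupied sites at time $s$. A frozen configuration describes fabrication defects at unknown places. An exclusion process, symmetric or not, describes defects which move and never disappear. Independent two-state processes with arbitrarily long holding times describe qubits which fail in bursts. One and the same circuit works in all these cases. Two sources of noise may also be superposed with any dependence, since the union of two $\eps$-local sets is $2\sqrt\eps$-local \cite{B16}.
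\end{exmp}

\begin{rem}\label{rem:limits}
Our results do not conflict with the argument of \cite{B16} against planar topological codes. The gates of $\Enc^k(C)$ are local, but the checks of its code are not. The constant $\eps_0$ is far too small to be of practical use. We have not shown that the classical controller can itself be planar and subject to the noise.
\end{rem}

\section{Storage on $\Z$}\label{sec:line}

For completeness we give a quantitative version of the obstruction in dimension one which is stated in \cite{Btalk}. The \textit{entanglement fidelity} of a channel on one qubit is the probability that a maximally entangled pair, one half of which is sent through the channel, is found unchanged. It is at most $1/2$ for a channel which measures its input and prepares a state depending on the outcome.

\begin{pro}\label{pro:line}
For every $\eps\in(0,1)$ there are an $\eps$-local set $F\subseteq\Z\times\Z$ and a behaviour of the faulty locations with the following property. Encode a qubit in any way into an interval of $N$ sites, run any circuit of depth $D$ on the interval, and decode in any way, possibly using the record. Then the entanglement fidelity is at most
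\[
\frac12+2(N+D)(1-\eps/2)^{D/2}.
\]
\end{pro}

The proof applies to arbitrary nearest-neighbour gates. For fixed $\eps\in(0,\eps_0]$, Corollary~\ref{cor:memory} and Proposition~\ref{pro:line} give the following picture.
\begin{center}
\begin{tabular}{c|c|c}
 & dimension $1$ & dimension $\ge2$\\ \hline
storage time achievable with $N$ qubits & $O(\log N)$ & $\exp(N^{\Omega(1)})$
\end{tabular}
\end{center}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We follow each qubit through the routing, so that the routing gates become identities. Consider a Pauli operator inserted on a spare qubit, or on an ancilla before its preparation in stage (a) or after its measurement in stage (c). It only affects a tensor factor of $K$ which does not act on the data, and we omit this factor from now on. In the gadget of a reset, the Pauli operators inserted on the data before the first measurement are left in place; call their product $Q_0$.

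We move all other inserted operators to the instant between stages (a) and (b). Each crosses at most $2w$ layers of CNOT gates, and each layer at most doubles its weight. We thus obtain a Pauli operator of weight at most $4^w\cdot4t=g$. On the ancilla of a $Z$-check, $Z$ now acts trivially, while $X$ commutes with stage (b) and flips the outcome. For an $X$-check the roles are exchanged. Hence, up to a scalar, the correction round acts on the data of each block as
\begin{equation}\label{eq:round}
X^cZ^{c'}\,\Pi_{\sigma,\sigma'}\,X^qZ^{q'},\qquad |q|,\ |q'|,\ |\sigma+\hat\sigma|,\ |\sigma'+\hat\sigma'|\le g .
\end{equation}
For a magic reset there is a further factor $(X^u)^i(Z^v)^j$, which does not change the syndromes. We may assume $\Pi_{\sigma,\sigma'}\neq0$, since otherwise $K=0$. Each statement below about $Z$-syndromes has a counterpart for $X$-syndromes, with the same proof.

(1). Since $\sigma\in\im H_Z$, we have $|\sigma_*+\hat\sigma|\le g$ and so $|\sigma+\sigma_*|\le2g$. The range of \eqref{eq:round} has $Z$-syndrome $\sigma+\sigma_*$, and Theorem~\ref{th:DLV}(4) gives $|a(\sigma+\sigma_*)|\le2\kappa g=r$.

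(2). We need two observations. First, if $\psi$ has $Z$-syndrome $0$ and $|a|<d/2$, then for every $b$
\begin{equation}\label{eq:commute}
\widetilde Z\,X^aZ^b\psi=X^aZ^bZ^v\psi .
\end{equation}
Indeed $a+a(H_Za)$ belongs to $\ker H_Z$ and has weight less than $d$. It therefore lies in the row space of $H_X$ and is orthogonal to $v$.

Secondly, suppose that a vector with $Z$-syndrome $H_Za$, where $|a|\le2r$, is not annihilated by \eqref{eq:round}. Then $\sigma=H_Z(a+q)$, so $\sigma_*=H_Z\big(a+q+a(\sigma+\sigma_*)\big)$. By minimality $|c|\le3r+g$. Since $2g\le r$, \eqref{eq:constants} gives
\begin{equation}\label{eq:small}
|a+q+c|\le5r+2g\le6r<d/2 .
\end{equation}

\textit{Gates.} The clean subspace of the data is spanned by the vectors $P\psi$, where $\psi$ is in the code space of each block and $P$ is a Pauli operator whose $X$ and $Z$ parts have weight at most $r$ on each block. Let $\overline U$ be the first layer. It preserves the code space, and it conjugates the operators $X^u,Z^v$ as $U$ conjugates $X,Z$. The parts of $\overline UP\overline U^{-1}$ have weight at most $2r$ on each block. By \eqref{eq:round} and \eqref{eq:small},
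\[
KP\psi=\lambda P'\overline U\psi ,
\]
where the scalar $\lambda$ and the Pauli operator $P'$ do not depend on $\psi$. Unless $\lambda=0$, the parts of $P'$ have weight less than $d/2$ on each block. Let $A$ be a Pauli operator on the logical qubits, and let $\overline A$ be obtained from it by replacing $\widetilde X,\widetilde Z$ with $X^u,Z^v$. Using \eqref{eq:commute} twice,
\[
KAP\psi=KP\overline A\psi=\lambda P'\overline U\,\overline A\psi=(UAU^{-1})KP\psi .
\]
So on clean inputs $U^{-1}K$ commutes with every operator on the logical qubits, which is the claim.

\textit{Resets.} Here $K=\ket\chi\bra zQ_0$, where $\ket z$ is the product vector which was found and $\chi$ is the output of the correction round. If the measurement is omitted, then $K=\ket\chi$. Say that the measurement is in the $Z$ basis. By \eqref{eq:commute}, $Q_0$ commutes with $\widetilde Z$ on clean inputs. Moreover $\ket z$ is an eigenvector of $\widetilde Z$ with the reported eigenvalue. Hence, on clean inputs, $\bra zQ_0$ is the tensor product of $\bra\beta$ on $L$ and a functional on $J$, where $\beta$ is the reported outcome.

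It remains to show that the logical qubit of $\chi$ is in the prescribed state $\ket\varphi$. If $\ket\varphi=\ket0$, then $\chi$ is a multiple of $X^{q+c}Z^{q'+c'}\psi$, where $\psi$ is the projection of $\ket0^{\otimes n}$ onto a syndrome space. This $\psi$ has $Z$-syndrome $0$, and $Z^v\psi=\psi$. By \eqref{eq:small} with $a=0$ and by \eqref{eq:commute}, $\widetilde Z\chi=\chi$. The case $\ket\varphi=\ket+$ is symmetric.

Finally, let $\ket\varphi$ be magic, with nothing inserted. Write $\ket\varphi$ as the $+1$ eigenvector of $\theta_1X+\theta_2\,iXZ+\theta_3Z$, with $\theta$ a real unit vector. On the prepared product state, $X^u$, $Z^v$ and $X^uZ^v$ act as $X$, $Z$ and $XZ$ on the qubit $i_0$. This state is therefore fixed by $\theta_1X^u+\theta_2\,iX^uZ^v+\theta_3Z^v$. The latter operator commutes with the checks and with the modified correction, so it fixes $\chi$. As the reported syndromes are exact, $\chi$ is in the code space, where $\widetilde X=X^u$ and $\widetilde Z=Z^v$.
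\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:reduction}]
Fix the coins. By adding outcomes to the record, we may assume that each outcome of each instrument has a single Kraus operator. Fix a record, and consider the $T$ steps which encode step $\tau$ of $C$.

Call a gadget \textit{light} if no point of its location belongs to $\Gamma(F)$. A gadget occupies at most two cells and contains at most one point of $\Sigma$. Hence a light gadget has fewer than $2t$ faulty locations.

Every operator on the qubits of a gate $U$ is a linear combination of the operators $PU$, with $P$ a Pauli operator. Every operator on the qubit of a reset is a linear combination of the operators $P\ket\varphi\bra\beta P'$, where $\beta$ is the reported outcome (or of the vectors $P\ket\varphi$, if the measurement is omitted). In each case at most two one-qubit Pauli operators are inserted. Expanding in this way at all faulty locations of light gadgets, we write the operator of the $T$ steps as a finite sum
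\[
\sum_i\Big(\bigotimes_{G\text{ light}}K_{G,i}\Big)\otimes V_i .
\]
Here each $K_{G,i}$ is as in Lemma~\ref{lem:gadget}, and $V_i$ acts on the remaining blocks and on the environment. By Lemma~\ref{lem:gadget}(1), the blocks of the light gadgets are clean after these steps, whatever their state was before.

Now take a location of $C$ at step $\tau$ which does not meet $\Phi(F)\cup\Sigma'$. By the definition of $\Phi$, its gadget is light, and so are the gadgets of step $\tau-1$ which involve its blocks. Its inputs are therefore clean; for $\tau=0$ we use the hypothesis. If the location is a magic reset, then its gadget has no faulty location. So Lemma~\ref{lem:gadget}(2) applies, with an operator $U$ which does not depend on $i$.

Consequently the $T$ steps act as $U_\beta\otimes V$. Here $U_\beta$ is the tensor product of the operators of all these locations, and $\beta$ is the list of the outcomes which they report. The operator $V$ acts on the other logical qubits, the factors $J$ and the environment.

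Fix the record of the earlier steps, and let the record of these $T$ steps vary. The operators $U_\beta\otimes V$ form an instrument on the subspace where the blocks just considered are clean. The operators $U_\beta^\dagger U_\beta$ are nonzero, mutually orthogonal projections. Hence, for each $\beta$, the sum of $V^\dagger V$ over the records which yield $\beta$ is the identity on the subspace where the factors $J$ of those blocks lie in $J_0$. After an arbitrary extension outside this subspace, the operators $V$ form an instrument which depends on $\beta$ and on the earlier record. This is a step of a run of $C$ in the sense of Definition~\ref{def:run}.
\end{proof}

Theorem~\ref{th:renorm} and Proposition~\ref{pro:pool} both follow from the next lemma, which says that a point of $\Gamma^k$ leaves an unlikely trace in a single time step. For $k\ge0$ define
\[
B_k(x):=\ell^kx+[-\ell^k,2\ell^k)^2,\qquad I_k(\tau):=\big[(\tau-1)T^k,(\tau+1)T^k\big).
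\]
The boxes $B_k(x)$ and $B_k(x')$ are disjoint whenever $x\neq x'$ and $x-x'\in3\Z^2$.

Say that $(y,\rho)$ is a \textit{child} of $(x,\tau)$ if the cell of $(x,\tau)$ contains a point $(y',\rho')$ with $\|y-y'\|_1\le1$ and $\rho\in\{\rho'-1,\rho'\}$. Since $\ell,T\ge2$, in this case
\begin{equation}\label{eq:nested}
B_j(y)\subseteq B_{j+1}(x),\qquad I_j(\rho)\subseteq I_{j+1}(\tau)\qquad\text{for all }j\ge0 .
\end{equation}

\begin{lem}\label{lem:witness}
For every $k\ge0$ and $x\in\Z^2$ there is a family $\mathcal W_k(x)$ of subsets of $B_k(x)$, not depending on $F$, such that
\begin{enumerate}
\item if $(x,\tau)\in\Gamma^k$, then $F_s$ contains a member of $\mathcal W_k(x)$ for some $s\in I_k(\tau)$;
\item $\sum_{A\in\mathcal W_k(x)}\eps^{|A|}\le\eps^{2^k}$ for all $\eps\le\eps_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction, starting from $\mathcal W_0(x):=\{\{x\}\}$. Let $k\ge1$, $j:=\lfloor k/5\rfloor$ and $m:=2^{k+1}$. The family $\mathcal W_k(x)$ consists of all unions $A_1\cup\dots\cup A_m$, where $A_i\in\mathcal W_j(y_i)$ and the boxes $B_j(y_1),\dots,B_j(y_m)$ are pairwise disjoint and contained in $B_k(x)$.

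(1). Let $i\ge1$ and $\mathcal A\subseteq\Gamma^i$. The cells of the points of $\mathcal A$ are disjoint, so together they contain at least $t|\mathcal A|$ points of $F^{i-1}$. Each point of $\Gamma^{i-1}$ accounts for at most ten points of $F^{i-1}$. Hence the points of $\mathcal A$ have at least $t|\mathcal A|/10\ge T^{3/2}|\mathcal A|$ distinct children in $\Gamma^{i-1}$.

We start from $\mathcal A=\{(x,\tau)\}$ and descend $k-j\ge4k/5$ levels. By \eqref{eq:nested}, we find at least $T^{6k/5}$ points $(y,\rho)\in\Gamma^j$ with $B_j(y)\subseteq B_k(x)$ and $I_j(\rho)\subseteq I_k(\tau)$.

For each of them, the induction hypothesis gives a step $s\in I_j(\rho)$ such that $F_s$ contains a member of $\mathcal W_j(y)$. A pair $(y,s)$ arises from at most two values of $\rho$. There are $2T^k$ possible values of $s$, and nine classes of $y$ modulo $3\Z^2$. So for some $s$ and some class the number of distinct sites $y$ is at least
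\[
\frac{T^{6k/5}}{2\cdot2T^k\cdot9}=\frac{T^{k/5}}{36}\ge\frac{144^k}{36}\ge2^{k+1}=m .
\]
Their boxes $B_j(y)$ are disjoint, hence $F_s$ contains a member of $\mathcal W_k(x)$.

(2). Since $k\le5j+4$ and $\ell\ge3$, the number of sites $y$ with $B_j(y)\subseteq B_k(x)$ is at most
\[
9\ell^{2k}\le\ell^{10(j+1)}\le\eps^{-(j+1)/2}.
\]
The sets $A_1,\dots,A_m$ are disjoint, and $2^j-(j+1)/2\ge1/2$ for all integers $j\ge0$. Therefore
\[
\sum_{A\in\mathcal W_k(x)}\eps^{|A|}\le\big(\eps^{-(j+1)/2}\eps^{2^j}\big)^m\le\eps^{m/2}=\eps^{2^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:renorm}]
Apply \eqref{eq:local} separately to each of the $2T^k$ steps of $I_k(\tau)$. By Lemma~\ref{lem:witness} and a union bound, $\pr((x,\tau)\in\Gamma^k)\le2T^k\eps^{2^k}$. If $(x,\tau)\in F^k$, then one of ten given points belongs to $\Gamma^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:pool}]
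Let $\tau$ be the common step. For $j<k$ put $I^{(j)}:=I_{j+1}(\tau T^{k-j-1})$. This interval has $2T^{j+1}$ steps and is the same for all $M$ resets.

For a reset at site $x$, let $\mathcal V_j(x)$ be the union of the families $\mathcal W_j(y)$ over the sites $y$ of the children of $(x_{j+1},\tau T^{k-j-1})$. There are $\ell^2+4\ell\le3\ell^2$ such sites, so
\[
\sum_{A\in\mathcal V_j(x)}\eps^{|A|}\le3\ell^2\eps^{2^j}\le3\ell^2\eps^{j+1}.
\]
By \eqref{eq:nested} the members of $\mathcal V_j(x)$ lie in $B_k(x)$, and these boxes are disjoint for different resets. If the reset is spoiled, then for some $j<k$ one of those children belongs to $\Gamma^j$. By Lemma~\ref{lem:witness}(1) and \eqref{eq:nested}, $F_s$ then contains a member of $\mathcal V_j(x)$ for some $s\in I^{(j)}$.

Let $N_{j,s}$ be the number of resets for which $F_s$ contains a member of $\mathcal V_j(x)$, and put
\[
m_j:=\Big\lceil\frac{M}{420\,(2T)^{j+1}}\Big\rceil\ge2^k .
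\]
By \eqref{eq:local} and the disjointness of the boxes,
\[
\pr(N_{j,s}\ge m_j)\le\binom M{m_j}\big(3\ell^2\eps^{j+1}\big)^{m_j}
\le\big(1260\,e\,\ell^2(2T\eps)^{j+1}\big)^{m_j}\le2^{-2^k}.
\]
The last inequality uses $2T\eps\le1$ and $2520\,e\,\ell^2T\eps\le2520\,e\,\ell^{-16}\le1/2$.

There are at most $4T^k$ pairs $(j,s)$ with $j<k$ and $s\in I^{(j)}$. If $N_{j,s}<m_j$ for all of them, then the number of spoiled resets is at most
\[
\sum_{j<k}2T^{j+1}(m_j-1)\le\frac M{210}\sum_{j<k}2^{-j-1}\le\frac M{210}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:css}]
For an input encoded at level $k$, all blocks are clean and their logical qubits hold the input encoded at level $k-1$. We may therefore apply Proposition~\ref{pro:reduction} $k$ times, with $\Sigma=\emptyset$. The decoded qubits perform a run of $C$ with faults in $F^k$. By Theorem~\ref{th:renorm}, $F^k$ contains one of the $WD$ points of $C$ with probability at most $20\,WD\,T^k\eps^{2^k}$. Otherwise the run has no faulty location.
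\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:memory}]
Apply Theorem~\ref{th:css} to $D$ identity gates on one qubit. We have $T^k\eps_0^{2^k}\le(T\eps_0)^{2^k}\le2^{-2^k}$ and $2^k=N^\gamma$.
\end{proof}

Before proving Theorem~\ref{th:universal} we recall how magic states are used (see \cite{BK}). All operators are taken up to a phase. To \textit{inject} $R(\alpha)$ into a qubit, apply a CNOT from it to a qubit in the state $\ket{\mu_\alpha}$, and measure the latter in the $Z$ basis. According to the outcome, the first qubit has undergone $R(\alpha)$ or $R(-\alpha)$. In the second case apply $R(2\alpha)$. For $\alpha=\pi/2$ this is $Z$, and for $\alpha=\pi/4$ it is a further injection.

Exchanging the roles of $X$ and $Z$, we can also inject $\Had R(\pi/2)\Had$, using the state $\Had\ket{\mu_{\pi/2}}\propto Z\ket{\mu_{\pi/2}}$. Moreover
\[
\Had\propto R(\pi/2)\cdot\Had R(\pi/2)\Had\cdot R(\pi/2).
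\]
Thus each of the three additional gates can be performed by CSS operations, given one copy of $\ket{\mu_{\pi/4}}$ and three copies of $\ket{\mu_{\pi/2}}$.

The next lemma is the distillation of Bravyi and Kitaev \cite{BK}, with error correction in place of postselection.

\begin{lem}\label{lem:distil}
Let $\alpha\in\{\pi/2,\pi/4\}$ and $M=15^h$. There is a procedure of $O(M)$ CSS operations, without geometric constraints, which turns $M$ raw qubits into one output qubit. If $\alpha=\pi/4$, it also consumes at most $2M$ exact copies of $\ket{\mu_{\pi/2}}$.

Suppose that the raw qubits are in the state $\ket{\mu_\alpha}$, except for a given set of at most $M/210$ bad ones, and feed them to the procedure in a uniformly random order. With probability at least $1-2^{-2^h}$ the order is such that the output is exactly $\ket{\mu_\alpha}$, for all measurement outcomes and for every joint state of the bad qubits and an environment.
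\end{lem}

\begin{proof}
We use the $15$-qubit CSS code of \cite{KLZ,BK}, which corrects an arbitrary error on one qubit. Its logical $\ket0$ is a sum of words of weights $0$ and $8$, and its logical $\ket1$ is a sum of words of weights $7$ and $15$. Hence $R(\alpha)^{\otimes15}$ acts on the code as $R(-\alpha)$.

For $h=1$, encode $\ket+$ by CSS operations and inject $R(\alpha)$ into each of the $15$ qubits, using one raw qubit for each. Then correct errors, decode, and apply $X$. A bad raw qubit affects only the code qubit into which it is injected. So if at most one raw qubit is bad, the output is $XR(-\alpha)\ket+\propto\ket{\mu_\alpha}$.

For general $h$, iterate along a $15$-ary tree of height $h$. This takes $15(M-1)/14\le2M$ injections of $R(\alpha)$. The output is exact unless, for some complete binary subtree of height $h$, all its $2^h$ leaves receive bad qubits. There are $\binom{15}2^{2^h-1}\le105^{2^h}$ such subtrees. Since we sample without replacement, $2^h$ given leaves all receive bad qubits with probability at most $210^{-2^h}$.
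\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Let $k\ge1$, and let $M=15^h$ be the least power of $15$ which is at least $420\,(4T)^k$. Then $h\ge k$ and $M=e^{O(k)}$. A \textit{pool} is a set of $M$ simultaneous magic resets, preparing the same state, on sites congruent modulo $3\Z^2$.

We first turn $C$ into a circuit $C'$ in the sense of Section~\ref{subsec:circuits}, starting from scratch. Each site of $C$ becomes a square patch, one site of which holds the original qubit. Each step of $C$ becomes a period of fixed length, in which every patch does the following.
\begin{enumerate}[(i)]
\item It prepares $2M+3$ pools of $\ket{\mu_{\pi/2}}$ and one pool of $\ket{\mu_{\pi/4}}$, at fixed places and times.
\item It distils one state from each pool by Lemma~\ref{lem:distil}, in an order given by fresh coins. The last distillation uses up to $2M$ of the other distilled states.
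\item It performs the operation of $C$, jointly with a neighbouring patch in the case of a two-qubit gate. The three additional gates are performed by injection.
\end{enumerate}
We execute the operations one at a time and bring their qubits together by SWAP gates. Then the side of a patch and the length of a period are polynomial in $M$. So $C'$ has width $We^{O(k)}$, depth $De^{O(k)}$, and $WDe^{O(k)}$ pools. Put $C^*:=\Enc^k(C')$.

By $k$ applications of Proposition~\ref{pro:reduction}, starting with $\Sigma=\emptyset$, a run of $C^*$ with faults in $F$ yields a run of $C'$. Its faults are the points of $F^k$ and the spoiled magic resets. Consider the following three conditions:
\begin{enumerate}[(a)]
\item $F^k$ contains no point of $C'$;
\item in every pool at most $M/210$ resets are spoiled;
\item in every pool the order is a successful one in Lemma~\ref{lem:distil}, the bad qubits being those of the spoiled resets.
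\end{enumerate}
They depend only on $F$ and on the coins. The set of spoiled resets depends only on $F$, and is thus independent of the coins. By Theorem~\ref{th:renorm}, Proposition~\ref{pro:pool} and Lemma~\ref{lem:distil}, all three conditions hold except with probability at most
\begin{equation}\label{eq:total}
WD\,e^{O(k)}\,2^{-2^k}.
\end{equation}

Fix $F$ and coins for which they hold. Then the only faulty locations of $C'$ are spoiled resets, and every distilled state is exact. Being pure, these states are not entangled with anything else. The original qubits therefore undergo exactly the operations of $C$, and their outcomes have exactly the law of the result of $C$.

Finally, take the least $k$ for which the bound \eqref{eq:total} is at most $\delta$. Then $2^k=O(\log(WD/\delta))$. The overhead $e^{O(k)}$ in width and depth is therefore $O(\log^\nu(WD/\delta))$ for an absolute constant $\nu$.
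\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:line}]
Let $A,B\subseteq\Z$ be independent, each containing every integer independently with probability $\eps/2$. Put $F_s:=A\cup(B+s)$. For fixed $s$ the sites belong to $F_s$ independently and with probability at most $\eps$, so $F$ is $\eps$-local. A faulty location measures its qubits in the $Z$ basis and prepares them in $\ket0$.

Consider the points of $[1,N]\times[0,D-1]$ which are not in $F$, with nearest-neighbour adjacency. On a connected component, $x$ ranges over an interval disjoint from $A$, and $x-s$ ranges over an interval disjoint from $B$. If the component meets both $s=0$ and $s=D-1$, then one of these two intervals has at least $D/2$ points. Both lie in $[2-D,N]$. Hence such a component exists with probability at most $2(N+D)(1-\eps/2)^{D/2}$.

Suppose that there is none, and fix the coins and the record. Each faulty location is a product of a functional on each input qubit and a vector on each output qubit. Each other location lies within one component. So the operator of the run is a tensor product of factors, none of which involves both an input and an output of the circuit. It therefore has rank at most one. Given such an $F$, the run measures its input and prepares a state depending on the record, so the entanglement fidelity is at most $1/2$. Averaging over $F$ gives the result.
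\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Aharonov, M.~Ben-Or, Fault-tolerant quantum computation with constant error rate, SIAM J. Comput. \textbf{38} (2008), 1207--1282.

\bibitem{AKP} D.~Aharonov, A.~Kitaev, J.~Preskill, Fault-tolerant quantum computation with long-range correlated noise, Phys. Rev. Lett. \textbf{96} (2006), 050504.

\bibitem{AGP} P.~Aliferis, D.~Gottesman, J.~Preskill, Quantum accuracy threshold for concatenated distance-3 codes, Quantum Inf. Comput. \textbf{6} (2006), 97--165.

\bibitem{ACG} N.~Alon, F.~R.~K.~Chung, R.~L.~Graham, Routing permutations on graphs via matchings, SIAM J. Discrete Math. \textbf{7} (1994), 513--530.

\bibitem{B15} H.~Bomb\'in, Single-shot fault-tolerant quantum error correction, Phys. Rev. X \textbf{5} (2015), 031043.

\bibitem{B16} H.~Bomb\'in, Resilience to time-correlated noise in quantum computation, Phys. Rev. X \textbf{6} (2016), 041034.

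\bibitem{Btalk} H.~Bomb\'in, Time-correlated noise \& confinement phenomena in quantum computation, lecture slides, Yukawa Institute, Kyoto (2016), \url{https://www2.yukawa.kyoto-u.ac.jp/~entangle2016/YBombin.pdf}.

\bibitem{BK} S.~Bravyi, A.~Kitaev, Universal quantum computation with ideal Clifford gates and noisy ancillas, Phys. Rev. A \textbf{71} (2005), 022316.

\bibitem{BGV} N.~P.~Breuckmann, L.~Golowich, U.~Vazirani, Fault-tolerant quantum computation with adversarial errors, arXiv:2608.16857.

\bibitem{Cam} E.~T.~Campbell, A theory of single-shot error correction for adversarial noise, Quantum Sci. Technol. \textbf{4} (2019), 025006.

\bibitem{DLV} I.~Dinur, T.-C.~Lin, T.~Vidick, Expansion of high-dimensional cubical complexes with application to quantum locally testable codes, Proc. FOCS 2024, arXiv:2402.07476.

\bibitem{Gacs} P.~G\'acs, Reliable computation with cellular automata, J. Comput. System Sci. \textbf{32} (1986), 15--78.

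\bibitem{GJ} W.~Gay, F.~G.~Jeronimo, Fault-tolerant quantum computation with a constant fraction of adversarial errors, arXiv:2612.29299.

\bibitem{Got} D.~Gottesman, Fault-tolerant quantum computation with local gates, J. Modern Opt. \textbf{47} (2000), 333--345.

\bibitem{KP} G.~Kalachev, P.~Panteleev, Maximally extendable product codes are good coboundary expanders, arXiv:2501.01411.

\bibitem{Kam} J.~F.~Kam, S.~Gicev, K.~Modi, A.~Southwell, M.~Usman, Detrimental non-Markovian errors for surface code memory, arXiv:2410.23779.

\bibitem{KLZ} E.~Knill, R.~Laflamme, W.~Zurek, Threshold accuracy for quantum computation, arXiv:quant-ph/9610011.

\bibitem{Lod} J.~{\L}odyga, P.~Mazurek, A.~Grudka, M.~Horodecki, Simple scheme for encoding and decoding a qubit in unknown state for various topological codes, Sci. Rep. \textbf{5} (2015), 8975.

\bibitem{NP} Q.~T.~Nguyen, C.~A.~Pattison, Quantum fault tolerance with constant-space and logarithmic-time overheads, arXiv:2411.03632.

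\bibitem{SBB} A.~Strikis, S.~C.~Benjamin, B.~J.~Brown, Quantum computing is scalable on a planar array of qubits with fabrication defects, Phys. Rev. Applied \textbf{19} (2023), 064081.

\bibitem{TB} B.~M.~Terhal, G.~Burkard, Fault-tolerant quantum computation for local non-Markovian noise, Phys. Rev. A \textbf{71} (2005), 012336.

\end{thebibliography}

\end{document}
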